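# Decaying modes and the scattering matrix of a fourth order operator: an elementary proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** For the operator $D^4+Dv_1D+v_0$ on the line with real, super-exponentially decaying coefficients, Yafaev found an identity between the scattering matrix and the amplitudes of the exponentially decaying modes. We prove it by elementary means. Variation of constants turns the scattering problem into four linear equations in four unknowns, and conservation of flux shows that they are uniquely solvable. This yields the eigenfunctions, the required boundary values of the resolvent and the unitarity of the scattering matrix. The identity then follows by complex conjugation.

## 1. Introduction

**1.1.** A wave scattered by a fourth order operator has a component with no counterpart in the Schrödinger theory. Besides $e^{\pm ikx}$, the equation $u^{(4)}=k^4u$ has the solutions $e^{\pm kx}$, so a bounded eigenfunction may carry an exponentially decaying mode at each end of the line. The scattering matrix records only the oscillating modes. Yafaev [Y1] discovered that the two sets of amplitudes are nevertheless related. Our aim is a short proof of his theorem from first principles.

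**1.2.** Let
$$H_0=D^4,\qquad H=H_0+V,\qquad V=Dv_1D+v_0,\qquad D=-i\,d/dx,$$
where $v_0,v_1$ are real and
$$\int_{-\infty}^\infty e^{\varkappa|x|}|v_j(x)|\,dx<\infty\quad\text{for all }\varkappa>0 .\tag{1.1}$$
This follows from the hypotheses of [Y1], which are that $v_j\in L_1$ and $v_j=O(e^{-\varkappa|x|})$ at infinity for all $\varkappa$. No smoothness is assumed.

As in [Y1], $H$ is the self-adjoint operator of the closed semibounded form $\int(|u''|^2+v_1|u'|^2+v_0|u|^2)\,dx$ on the Sobolev space $\mathsf H^2(\mathbb R)$. Thus $u\in\mathsf H^2$ belongs to the domain of $H$ exactly when the distribution $(H_0+V)u$ lies in $L_2$. For $\operatorname{Im}z\ne0$, the map $H-z:\mathsf H^2\to\mathsf H^{-2}$ has the inverse $R(z)$.

Let $\Lambda$ be the set of $k>0$ such that $\lambda=k^4$ is not an eigenvalue of $H$. Put $e_1=e^{ikx}$ and $e_2=e^{-ikx}$. For $k\in\Lambda$, the objects of the theorem are the eigenfunctions
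$$\psi_l=e_l-R(\lambda+i0)Ve_l,\qquad l=1,2,\tag{1.2}$$
and the $2\times2$ matrices $S=(s_{jl})$, $B=(b_{jl})$ with entries
$$s_{jl}=\delta_{jl}-\frac{i}{4k^3}\int\overline{e_j}\,V\psi_l\,dx,\quad
b_{1l}=\frac1{4k^3}\int e^{kx}V\psi_l\,dx,\quad
b_{2l}=\frac1{4k^3}\int e^{-kx}V\psi_l\,dx .\tag{1.3}$$
Here $\int\theta\,Vu\,dx$ means $\int(v_1u'\theta'+v_0u\theta)\,dx$. The first formula is the stationary representation of the scattering matrix used in [Y1], written entry by entry.

Proposition 4.7 and Theorem 4.8 of [Y1] state that the $b_{jl}$ are the amplitudes of the decaying modes of $\psi_l$ and that
$$SB^*=JB^{T},\qquad J=\begin{pmatrix}0&1\\1&0\end{pmatrix}.\tag{1.4}$$
We prove all of this, including the existence of the limit (1.2). The full statement is Theorem 3.4.

**1.3.** In [Y1], identity (1.4) comes at the end of a general theory for integrable coefficients. The proof passes through Hilbert–Schmidt estimates of the free resolvent, the analytic Fredholm alternative, a Levinson-type asymptotic theorem, the Lippmann–Schwinger equation and the abstract stationary scattering theory. The later treatment of operators of arbitrary order in [Y2] also rests on Fredholm equations. The constructions by Jost-type solutions [I, BDT, AP] must allow for exceptional values of the spectral parameter, which need not be eigenvalues.

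None of these tools is needed here. Under (1.1), the amplitudes of the four exponentials satisfy a linear system with coefficients integrable on the whole line. The scattering problem is therefore a regular boundary value problem on $[-\infty,\infty]$. For such a problem, uniqueness implies both existence and continuous dependence on the spectral parameter, and this replaces the machinery just listed. That machinery also gives completeness and results for merely integrable coefficients, which (1.4) does not require and which we do not reprove.

The individual ingredients are known.

- The amplitude system is the classical variation of constants; see [M] for its use in second order scattering. Transition matrices for compactly supported coefficients of any order appear, away from the continuous spectrum, in [OY, Section 2].
- The flux identity and its use for uniqueness are in [Y1, Lemma 4.3 and Proposition 4.4]. Uniqueness is combined with complex conjugation, on the half-axis, in [Y1, subsection 4.4].
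- Time-reversal relations for evanescent waves are familiar in optics [CSGN, BF].

We prove every one of these facts that we use. Section 2 introduces the amplitudes and Section 3 proves the theorem. Section 4 is not needed for that proof. It checks that $S$ is also the scattering matrix of the time-dependent theory.

## 2. Variation of constants

**2.1.** We begin with the textbook existence theorem for linear systems.

**Lemma 2.1.** *Let a matrix $M(x,\zeta)$ and a vector $g(x,\zeta)$ be measurable in $x\in\mathbb R$ and continuous in a parameter $\zeta$. Suppose that $|M|+|g|\le m(x)$, where $m\in L_1(\mathbb R)$. Then the problem*
$$a'=Ma+g,\qquad a(0)=c,$$
*has a unique solution, and the limits $a^\pm=a(\pm\infty)$ exist. For each $x\in[-\infty,\infty]$, the vector $a(x)$ is an affine function of $c$ with coefficients continuous in $\zeta$. Moreover, with $C$ depending only on $\|m\|_1$,*
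$$|a(x)-a^\pm|\le C(1+|c|)\int_{|y|\ge|x|}m(y)\,dy,\qquad \pm x\ge0 .\tag{2.1}$$

*Proof.* Iterate the equation $a(x)=c+\int_0^xg\,dy+\int_0^xMa\,dy$. The $n$-th term of the resulting series is bounded by $(|c|+\|m\|_1)\|m\|_1^n/n!$ for all $x\in[-\infty,\infty]$. It is affine in $c$ and, by dominated convergence, continuous in $\zeta$. So the series converges uniformly to a solution with the same properties. The same iteration gives uniqueness. Finally, $|a'|\le C(1+|c|)m$, which gives (2.1). ∎

**2.2.** Let $z=\zeta^4\neq0$ and $f=f_0+f_1'$, where $f_0,f_1$ are complex functions satisfying (1.1). We write the equation
$$(H_0+V-z)u=f\tag{2.2}$$
as a system for the locally absolutely continuous functions $u_0=u$, $u_1=u'$, $u_2=u''$ and $u_3=u'''-v_1u'-f_1$:
$$u_0'=u_1,\qquad u_1'=u_2,\qquad u_2'=u_3+v_1u_1+f_1,\qquad u_3'=(z-v_0)u_0+f_0 .$$
Let $\mu$ run over the four roots $\pm i\zeta,\pm\zeta$ of $\mu^4=z$. Define the *amplitudes* $a_\mu(x)$ by the mutually inverse formulas
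$$u_n=\sum_\mu\mu^n a_\mu e^{\mu x}\quad(n=0,1,2,3),\qquad
a_\mu=\frac14e^{-\mu x}\sum_{n=0}^3\mu^{-n}u_n .\tag{2.3}$$
When the second formula is differentiated, the terms not containing $v_j$ or $f_j$ cancel. The system becomes
$$a_\mu'=\frac{e^{-\mu x}}{4\mu^3}\bigl(\mu(v_1u_1+f_1)-v_0u_0+f_0\bigr).\tag{2.4}$$
By (2.3), this has the form $a'=Ma+g$ with
$$M_{\mu\nu}=\frac{\mu\nu v_1-v_0}{4\mu^3}\,e^{(\nu-\mu)x},\qquad g_\mu=\frac{\mu f_1+f_0}{4\mu^3}\,e^{-\mu x}.$$
For $\zeta$ in a compact subset of $\mathbb C\setminus\{0\}$, these coefficients have a common majorant $m$ satisfying (1.1). So Lemma 2.1 applies, and the right-hand side of (2.1) decays faster than any exponential. Inserting (2.1) into (2.3) gives the following result.

**Proposition 2.2.** *The solutions of (2.2) are parametrized by $c=a(0)\in\mathbb C^4$. For each of them and every $\varkappa>0$,*
$$u_n(x)=\sum_\mu\mu^na_\mu^\pm e^{\mu x}+O(e^{-\varkappa|x|}),\qquad x\to\pm\infty,\quad n=0,1,2,3.\tag{2.5}$$
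*The estimate is uniform for bounded $c$ and for $\zeta$ in compact subsets of $\mathbb C\setminus\{0\}$. The numbers $a_\mu^\pm$ are affine functions of $c$ with coefficients continuous in $\zeta$, and their linear parts do not depend on $f$.*

For $f=0$, integration of (2.4) over the line also gives
$$a_\mu^+-a_\mu^-=-\frac1{4\mu^3}\int e^{-\mu x}\,Vu\,dx .\tag{2.6}$$

We arrange the eight numbers $a_\mu^\pm$ into four vectors of $\mathbb C^2$, regarded as columns:
$$\begin{aligned}
p(u)&=(a^-_{i\zeta},\,a^+_{-i\zeta})&&\text{(incoming)},&\qquad q(u)&=(a^+_{i\zeta},\,a^-_{-i\zeta})&&\text{(outgoing)},\\
r(u)&=(a^-_{-\zeta},\,a^+_{\zeta})&&\text{(growing)},& d(u)&=(a^+_{-\zeta},\,a^-_{\zeta})&&\text{(decaying)}.
\end{aligned}$$
The names refer to real $\zeta>0$. If $0<\arg\zeta<\pi/2$, the exponentials attached to both $q$ and $d$ decay at their respective ends of the line.

## 3. Bounded solutions

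**3.1.** Let $\zeta=k>0$, and let $\mathcal N$ be the four-dimensional space of solutions of (2.2) with $f=0$ and $z=\lambda$. The bounded solutions are those with $r(u)=0$.

**Lemma 3.1.** *If $u\in\mathcal N$ and $r(u)=0$, then $|p(u)|=|q(u)|$.*

*Proof.* Put $F=u_3\overline{u_0}-u_2\overline{u_1}$. Its derivative
$$F'=(\lambda-v_0)|u_0|^2-v_1|u_1|^2-|u_2|^2$$
is real, so $\operatorname{Im}F$ is constant. For a free wave $\alpha e^{ikx}+\beta e^{-ikx}$, the same expression equals $-2k^3(|\alpha|^2-|\beta|^2)$. Letting $x\to\pm\infty$ and using (2.5), we get
$$|a^+_{ik}|^2-|a^+_{-ik}|^2=|a^-_{ik}|^2-|a^-_{-ik}|^2 .$$
This is the assertion. ∎

**Proposition 3.2.** *If $k\in\Lambda$, then $u\mapsto(p(u),r(u))$ is an isomorphism of $\mathcal N$ onto $\mathbb C^4$.*

*Proof.* If $p(u)=r(u)=0$, then $q(u)=0$ by Lemma 3.1. By (2.5), the functions $u,u',u''$ decay exponentially. Hence $u\in\mathsf H^2$ and $Hu=\lambda u$, so $u=0$. The map is injective, and both spaces have dimension four. ∎

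Let $\varphi_1,\varphi_2\in\mathcal N$ be the solutions with
$$r(\varphi_l)=0,\qquad p(\varphi_l)=(\delta_{1l},\delta_{2l}).\tag{3.1}$$
Their parameters $c$ solve a $4\times4$ linear system with an invertible matrix that is continuous in $k$. So $c$, and with it $q(\varphi_l)$ and $d(\varphi_l)$, is continuous on $\Lambda$.

**3.2.** The same $4\times4$ matrix gives the boundary values of the resolvent.

**Proposition 3.3.** *Let $k\in\Lambda$. As $z\to\lambda$ with $\operatorname{Im}z>0$, the function $e_l-R(z)Ve_l$ and its derivative converge to $\varphi_l$ and $\varphi_l'$, pointwise and boundedly on $\mathbb R$. Thus the limit (1.2) exists, and $\psi_l=\varphi_l$.*

*Proof.* Keep $k$ fixed, and consider (2.2) for $\zeta$ near $k$ with $f=-Ve_l$, that is, with $f_0=-v_0e_l$ and $f_1=v_1e_l'$. We look for a solution $w$ such that
$$p(w)=r(w)=0 .$$
By Proposition 2.2, these are four linear equations for $c$, with matrix and right-hand side continuous in $\zeta$. At $\zeta=k$ the matrix is invertible by Proposition 3.2. So for $\zeta$ near $k$ there is exactly one such solution $w_\zeta$. By Lemma 2.1, $w_\zeta(x)$ and $w_\zeta'(x)$ are continuous in $\zeta$.

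For $\zeta=k$, this solution is $w=\varphi_l-e_l$. Indeed, $w$ solves (2.2), and $w_n=(\varphi_l)_n-e_l^{(n)}$ for $n=0,1,2,3$. Its amplitudes are therefore those of $\varphi_l$, with $1$ subtracted from the amplitude of $e_l$. So (3.1) gives $p(w)=r(w)=0$.

Now let $\operatorname{Im}z>0$, and let $\zeta$ be the fourth root of $z$ near $k$. Then $0<\arg\zeta<\pi/2$, and only decaying exponentials remain in (2.5). Hence $w_\zeta\in\mathsf H^2$, so that $w_\zeta=-R(z)Ve_l$. These exponentials have modulus at most $1$ on their half-lines, and the remainder in (2.5) is uniform. Thus $w_\zeta$ and $w_\zeta'$ are bounded uniformly in $x$ and $\zeta$. It remains to let $\zeta\to k$. ∎

Bounded pointwise convergence implies convergence in $L_2$ after multiplication by any function from $L_2$. This is the sense given to (1.2) in [Y1].

Apply (2.6) to $u=\psi_l$ with $\mu=ik,\,-ik,\,-k,\,k$. By (3.1), the left-hand sides are, in this order,
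$$q_1(\psi_l)-\delta_{1l},\qquad \delta_{2l}-q_2(\psi_l),\qquad d_1(\psi_l),\qquad -d_2(\psi_l).$$
The factors $-1/(4\mu^3)$ equal $-i,\ i,\ 1,\ -1$ divided by $4k^3$. Comparing with (1.3), we find
$$q(\psi_l)=(s_{1l},s_{2l}),\qquad d(\psi_l)=(b_{1l},b_{2l}).\tag{3.2}$$

**3.3.** We can now derive (1.4). By Proposition 3.2, every $u\in\mathcal N$ with $r(u)=0$ equals $p_1(u)\psi_1+p_2(u)\psi_2$. Therefore
$$q(u)=S\,p(u),\qquad d(u)=B\,p(u),\tag{3.3}$$
and Lemma 3.1 says that $S$ is unitary.

Since $v_0,v_1$ are real, $\bar u$ belongs to $\mathcal N$ together with $u$. Conjugation interchanges $e^{ikx}$ and $e^{-ikx}$ and fixes $e^{\pm kx}$. Hence
$$r(\bar u)=\overline{r(u)},\qquad d(\bar u)=\overline{d(u)},\qquad p(\bar u)=J\,\overline{q(u)} .$$
The second equality in (3.3), applied to $\overline{\psi_1}$ and $\overline{\psi_2}$, now reads
$$\overline B=BJ\overline S .$$
Its transpose is $B^*=S^*JB^T$. Multiplying on the left by the unitary matrix $S$ gives (1.4).

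Together with (2.5), (3.1) and (3.2), this proves the theorem.

**Theorem 3.4** (Yafaev [Y1]). *Let $v_0,v_1$ be real and satisfy (1.1). Suppose that $\lambda=k^4$, $k>0$, is not an eigenvalue of $H$. Then the limits (1.2) exist and solve the equation $(H_0+V)\psi_l=\lambda\psi_l$. With the coefficients (1.3) and every $\varkappa>0$,*
$$\begin{aligned}
\psi_l(x)&=\delta_{2l}e^{-ikx}+s_{1l}e^{ikx}+b_{1l}e^{-kx}+O(e^{-\varkappa x}),&&x\to+\infty,\\
\psi_l(x)&=\delta_{1l}e^{ikx}+s_{2l}e^{-ikx}+b_{2l}e^{kx}+O(e^{\varkappa x}),&&x\to-\infty .
\end{aligned}\tag{3.4}$$
*These relations may be differentiated twice and are uniform on compact subsets of $\Lambda$. The matrices $S$ and $B$ are continuous on $\Lambda$, the matrix $S$ is unitary, and*
$$\begin{pmatrix}s_{11}&s_{12}\\ s_{21}&s_{22}\end{pmatrix}
\begin{pmatrix}\overline{b_{11}}&\overline{b_{21}}\\ \overline{b_{12}}&\overline{b_{22}}\end{pmatrix}
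=\begin{pmatrix}b_{12}&b_{22}\\ b_{11}&b_{21}\end{pmatrix}.$$

In particular, the decaying modes determine the scattering matrix whenever $\det B\ne0$, by the formula $S=JB^T(B^*)^{-1}$.

## 4. Wave operators

**4.1.** We identify $S$ with the time-dependent scattering matrix by the usual wave packet argument, which is applied on the half-axis in [Y1, subsection 5.4]. Let $\chi_1$ and $\chi_2$ be the indicator functions of the half-lines $x>0$ and $x<0$.

**Lemma 4.1.** *For $h\in L_2(\mathbb R_+)$, put $h_j(x,t)=\int_0^\infty e_j(x,k)e^{-ik^4t}h(k)\,dk$. Then, in $L_2(\mathbb R)$, we have $\chi_jh_j\to0$ as $t\to-\infty$ and $(1-\chi_j)h_j\to0$ as $t\to+\infty$.*

*Proof.* By reflection we may take $j=1$, and by Plancherel's theorem we may take $h\in C_0^\infty(\mathbb R_+)$. If $xt\le0$, the derivative of the phase satisfies $|x-4k^3t|\ge\gamma(|x|+|t|)$ on the support of $h$, with some $\gamma>0$. One integration by parts gives $|h_1(x,t)|\le C(|x|+|t|)^{-1}$ there. ∎

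**4.2.** For $g\in L_2(\mathbb R_+;\mathbb C^2)$, put $g_t=e^{-ik^4t}g$ and
$$\Phi g=(2\pi)^{-1/2}\sum_{l=1}^2\int_0^\infty e_l(\cdot,k)\,g_l(k)\,dk .$$
The operator $\Phi$ is unitary onto $L_2(\mathbb R)$, and $e^{-iH_0t}\Phi g=\Phi g_t$.

**Proposition 4.2.** *The wave operators $W_\pm=\operatorname{s-lim}_{t\to\pm\infty}e^{iHt}e^{-iH_0t}$ exist, and $\Phi^*W_+^*W_-\Phi$ is multiplication by the matrix $S$.*

*Proof.* Let $g$ be supported in a compact set $K\subset\Lambda$. Such functions are dense, because $H$ has at most countably many eigenvalues. Define $\Psi g$ like $\Phi g$, with $\psi_l$ in place of $e_l$. By (3.4),
$$\psi_l=e_l+\sum_{j=1}^2(s_{jl}-\delta_{jl})\chi_je_j+\rho_l,\qquad|\rho_l(x,k)|\le Ce^{-\gamma|x|},\tag{4.1}$$
with $\gamma>0$, uniformly for $k\in K$. Analogous formulas hold for $\psi_l'$ and $\psi_l''$. By Plancherel's theorem, $\Psi$ is therefore bounded from $L_2(K;\mathbb C^2)$ to $\mathsf H^2$. The differential equation for $\psi_l$ gives $H\Psi g=\Psi(k^4g)$, whence $e^{-iHt}\Psi g=\Psi g_t$.

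As $|t|\to\infty$, the contribution of $\rho_l$ to $\Psi g_t$ tends to zero at each $x$, by the Riemann–Lebesgue lemma in the variable $k^4$. By dominated convergence, it tends to zero in $L_2$. By Lemma 4.1, each $\chi_j$ in (4.1) may be replaced by $0$ as $t\to-\infty$ and by $1$ as $t\to+\infty$. Thus
$$\lim_{t\to-\infty}\|\Psi g_t-\Phi g_t\|=0,\qquad \lim_{t\to+\infty}\|\Psi g_t-\Phi (Sg)_t\|=0 .$$
This means that $W_-\Phi g=\Psi g=W_+\Phi Sg$.

Multiplication by $S$ maps $L_2(K;\mathbb C^2)$ onto itself. So both wave operators exist on a dense set, hence everywhere, and they are isometric. Applying $W_+^*$ gives $W_+^*W_-\Phi g=\Phi Sg$. ∎
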